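# One second-moment estimate proves the capacity theorem for quantum multiple access channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yard, Devetak and Hayden characterized the rates at which two senders can simultaneously transmit classical and quantum information to one receiver. We give a short, complete proof of their theorem, including its worst-case error criterion and its alphabet bounds. One random code and one second-moment estimate handle all classical and quantum messages together. No earlier coding or decoupling theorem is used, and the proof is the same for any number of senders.

## 1. Introduction

### 1.1 The theorem

All spaces are finite-dimensional and $\log=\log_2$. For a vector $u$, we write $u^B$ for the marginal of $|u\rangle\langle u|$ on $B$. The coherent information is $I_c(A\rangle B)=H(B)-H(AB)$. For $S\subseteq[s]=\{1,\dots,s\}$, the subscript $S$ denotes a sum of rates ($R_S,Q_S$), a product of dimensions ($M_S,d_S$), or a joint system ($X_S,A_S$).

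Let $\mathcal N:A_1'\cdots A_s'\to C$ be a channel. In a code of length $n$, sender $i$ holds a register $L_i=\mathbb C^{M_i}\otimes\mathbb C^{d_i}$. The first factor carries her classical message and the second her quantum message. She applies an encoding channel $L_i\to A_i'^{\,n}$. The receiver applies a decoding channel $C^n\to L=L_1\otimes\cdots\otimes L_s$. The parties share no other resource.

A *message state* is a unit vector $\xi=|m\rangle\otimes|\chi\rangle$. Here $m=(m_1,\dots,m_s)$ is a tuple of classical messages, and $\chi$ is a pure state of the quantum messages and an arbitrary reference. If $\rho$ is the decoded state, including the reference, put
$$\operatorname{err}(\xi)=1-\langle\xi|\rho|\xi\rangle .$$
Measuring the classical outputs, which makes the decoder an instrument, does not change this quantity.

The *error of the code* is the supremum of $\operatorname{err}(\xi)$ over all $m$ and all $\chi=\bigotimes_i\chi_i$, where each sender has her own reference. This is the strong subspace transmission criterion of [1]. A vector $(R,Q)=(R_i,Q_i)_{i\le s}$ is *achievable* if there are codes with error tending to $0$, $\frac1n\log M_i\to R_i$ and $\frac1n\log d_i\to Q_i$. The capacity region $\mathcal S(\mathcal N)$ is the closure of the set of achievable vectors.

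Given $k\ge1$ and finite pure-state ensembles $\{p_i(x_i),\psi_{i,x_i}\}$ on $A_iA_i'^{\,k}$, let
$$\omega=\sum_{x}\prod_ip_i(x_i)\;|x\rangle\langle x|^X\otimes\mathcal N^{\otimes k}\Big(\bigotimes_i|\psi_{i,x_i}\rangle\langle\psi_{i,x_i}|\Big),\qquad X=X_1\cdots X_s .$$
Let $\mathcal R(\omega)$ be the set of nonnegative $(R,Q)$ such that, for all $S\subseteq[s]$,
$$R_S\le I(X_S;C^k|X_{S^c})_\omega,\qquad Q_S\le I_c(A_S\rangle A_{S^c}C^kX)_\omega. \tag{1}$$

> **Theorem.**
>
> **(a)** $\mathcal S(\mathcal N)$ is the closure of $\bigcup_{k,\omega}\frac1k\mathcal R(\omega)$.
>
> **(b)** If $(R,Q)\in\mathcal S(\mathcal N)$ and $0<\theta<1$, then $\theta(R,Q)\in\frac1k\mathcal R(\omega)$ for some $k$ and $\omega$ with $|X_i|\le\min\{|A_i'|,|C|\}^k$ for all $i$. Moreover, one can take $X_i$ trivial whenever $R_i=0$ and $A_i$ trivial whenever $Q_i=0$.

For $s=2$ this is Theorem 3 of [1], the most general result of that paper, with exponent $k$ instead of $2k$ in the alphabet bound. The case $Q_1=R_2=0$ is Theorem 1 of [1], the classical–quantum region. The case $R_1=R_2=0$ is Theorem 2 of [1], the quantum–quantum region.

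### 1.2 Previous proofs

The two special cases are proved in [2]. That proof starts from the Holevo–Schumacher–Westmoreland theorem and from Devetak's random quantum codes with prescribed average input [3]. It decodes the senders successively and uses time sharing. It then reaches the worst-case criterion by generating and recycling common randomness. The proof of the full region, sketched in [1], also uses the construction of Devetak and Shor [4].

Later work simplified separate parts of the problem.

- **Quantum messages only.** Horodecki, Oppenheim and Winter [5] used state merging. The most direct proof I know is that of Colomer and Winter [6]. They avoid time sharing by proving a multi-user decoupling theorem for random unitaries. Their telescoping expansion was found independently by Cheng, Gao and Berta [7].
- **Classical messages only.** Winter [8] used successive decoding. Simultaneous decoding for any number of senders is due to Sen [9], using tilted subspaces. Wilde [10] recently simplified that argument.
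- **One sender.** Short proofs of the quantum coding theorem include [11, 12]. Decoupling was extended to classical messages in [13] and to hybrid messages in [14].

The routes to the full theorem that I know from this literature all combine a classical multiple access code with a quantum one and then strengthen the error criterion.

### 1.3 What is new

The contribution is the proof. A code works if the environment learns nothing beyond the classical messages. We split the joint state of the reference and the environment into three pieces per sender:

1. the mean over that sender's random phases;
2. the fluctuation within a classical message;
3. the coherence between different classical messages.

One computation, Lemma 1, bounds all the resulting terms and yields the classical and quantum rate conditions together.

The proof therefore needs no separate classical and quantum codes, packing lemma, gentle measurement, successive decoding, time sharing, Haar integration or method of types. The worst-case criterion costs $O(\log n)$ private random bits per sender, with no preliminary protocol. The alphabet bound follows by applying the converse to our own codes.

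Several ideas are borrowed. The splitting refines the two-piece expansion of [6, 7], and smoothing each term separately comes from there too. Random-phase codes go back to Lloyd and Shor; see [15]. Obtaining a code from Uhlmann's theorem is the decoupling method [11, 13, 14]. The worst-case step combines Ahlswede's elimination idea [16] with the matrix-exponential argument of Ahlswede and Winter [17]. The converse is the standard one.

### 1.4 Standard facts used

We use Stinespring dilation, monotonicity of fidelity and trace distance, data processing for mutual and coherent information, the Araki–Lieb inequality, and the classical and quantum Fano inequalities. We also use the following three textbook facts [18].

**Uhlmann's theorem** (combined with the Fuchs–van de Graaf inequality). Let $u\in F\otimes B$ and $v\in F\otimes B'$ be unit vectors, with $|B|\le|B'|$. There is an isometry $U:B\to B'$ with $\|(1\otimes U)u-v\|^2\le\|u^F-v^F\|_1$.

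**Golden–Thompson inequality.** For Hermitian $O,O'$, we have $\operatorname{tr}e^{O+O'}\le\operatorname{tr}(e^Oe^{O'})$.

**Typical projectors.** Let $Y_1,Y_2,\dots$ be i.i.d. on a finite set, let $\rho_y$ be states, and put $h=\mathbb E\,H(\rho_{Y_1})$. Fix $\delta>0$. For a string $y^n$, let $\Pi_{y^n}$ be the spectral projector of $\rho_{y^n}=\bigotimes_j\rho_{y_j}$ for the interval $[2^{-n(h+\delta)},2^{-n(h-\delta)}]$. Then
$$\operatorname{rank}\Pi_{y^n}\le2^{n(h+\delta)},\qquad \Pi_{y^n}\rho_{y^n}\Pi_{y^n}\le2^{-n(h-\delta)}1,\qquad \mathbb E\operatorname{tr}(\rho_{Y^n}\Pi_{Y^n})\to1 .$$
The first two properties are immediate. The third is the weak law of large numbers.

## 2. The estimate

Let $X=(X_1,\dots,X_s)$ have independent components. Let $\varphi=(\varphi_x)$ be any family of vectors in $A_1\cdots A_sCE$, indexed by the values of $X$. Write $l_i=(m_i,r_i)$ for a basis label of $L_i$ and $l=(m,r)$ for a basis label of $L$. Put $D=\dim L$.

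Make the following random choices, all independently.

- For each $i$ and $m_i$, draw a copy $x_i(m_i)$ of $X_i$.
- For each $i$ and $l_i$, draw a vector $g_i(l_i)\in A_i$ whose coordinates are independent uniform fourth roots of unity.

Put $x(m)=(x_i(m_i))_i$ and $g(l)=\bigotimes_ig_i(l_i)$. Define
$$\Psi(\varphi)=\frac1{\sqrt D}\sum_l|l\rangle\otimes\langle g(l)|\varphi_{x(m)}\rangle\ \in LCE,\qquad \Gamma(\varphi)=\Psi(\varphi)^{LE}.$$
The vector $\Psi(\varphi)$ is linear in $\varphi$. Since $\mathbb E|g(l)\rangle\langle g(l)|=1$,
$$\mathbb E\|\Psi(\varphi)\|^2=\mathbb E\|\varphi_X\|^2. \tag{2}$$

View $\Gamma$ as a matrix of blocks indexed by pairs $(l,l')$, each block an operator on $E$. Let $\mathcal Z_i$ delete the blocks with $m_i\ne m_i'$; this is dephasing of sender $i$'s classical register. Let $\mathbb E_i$ average over sender $i$'s phase vectors $g_i$, keeping all other random choices fixed. Expanding the product over $i$ of
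$$\mathrm{id}=(\mathrm{id}-\mathcal Z_i)+(\mathcal Z_i-\mathbb E_i)+\mathbb E_i$$
gives
$$\Gamma=\sum_{S\subseteq T\subseteq[s]}\Gamma_{S,T},\qquad \Gamma_{S,T}=\prod_{i\in S}(\mathrm{id}-\mathcal Z_i)\prod_{i\in T\setminus S}(\mathcal Z_i-\mathbb E_i)\prod_{i\notin T}\mathbb E_i\;\Gamma. \tag{3}$$

> **Lemma 1.** Fix $S\subseteq T$ and put $B=A_{T^c}C$. Let $\varphi,\varphi'$ be families of vectors of norm at most $1$.
>
> **(i)** $\mathbb E\|\Gamma_{S,T}(\varphi)-\Gamma_{S,T}(\varphi')\|_1\le2^{s+1}\big(\mathbb E\|\varphi_X-\varphi'_X\|^2\big)^{1/2}$.
>
> **(ii)** If $\operatorname{rank}\varphi_x^E\le\kappa$ for all $x$, and $\mathbb E[\varphi_X^B\mid X_{S^c}]\le\lambda1$, then
> $$\mathbb E\|\Gamma_{S,T}(\varphi)\|_1\le\sqrt{M_S\,d_T\,\kappa\,\lambda}.$$

*Proof.* (i) Both $\mathcal Z_i$ and $\mathbb E_i$ are contractions for the norm $\mathbb E\|\cdot\|_1$ on random operators. The product of maps in (3) therefore has norm at most $2^s$. Also,
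$$\|\Gamma(\varphi)-\Gamma(\varphi')\|_1\le\big(\|\Psi(\varphi)\|+\|\Psi(\varphi')\|\big)\,\|\Psi(\varphi-\varphi')\| .$$
Take expectations, and apply Cauchy–Schwarz and (2).

(ii) *The blocks.* The $(l,l')$ block of $\Gamma$ is
$$\frac1D\operatorname{tr}_{A_1\cdots A_sC}\Big[\Big(\bigotimes_i|g_i(l_i')\rangle\langle g_i(l_i)|\Big)\,|\varphi_{x(m)}\rangle\langle\varphi_{x(m')}|\Big].$$
Put $W_i=|g_i(l_i')\rangle\langle g_i(l_i)|-\delta_{l_il_i'}1$. The maps $\mathrm{id}-\mathcal Z_i$, $\mathcal Z_i-\mathbb E_i$ and $\mathbb E_i$ replace the $i$th tensor factor by, respectively,
$$(1-\delta_{m_im_i'})W_i,\qquad \delta_{m_im_i'}W_i,\qquad \delta_{l_il_i'}1 .$$
So a block of $\Gamma_{S,T}$ vanishes unless
$$\{i:m_i\ne m_i'\}=S\quad\text{and}\quad l_i=l_i'\text{ for all }i\notin T. \tag{4}$$
At most $DM_Sd_T$ pairs satisfy (4). For each such pair the block equals
$$\frac1D\operatorname{tr}_{A_T}(WY),\qquad W=\bigotimes_{i\in T}W_i,\quad Y=\operatorname{tr}_B|\varphi_{x(m)}\rangle\langle\varphi_{x(m')}| . \tag{5}$$

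*Their second moments.* Abbreviate $g=g_i(l_i)$ and $g'=g_i(l_i')$. If $l_i\ne l_i'$, the entries of $W_i$ are $g'_a\bar g_b$. If $l_i=l_i'$, they are $g_a\bar g_b$ for $a\neq b$ and $0$ on the diagonal. In both cases the nonzero entries are orthonormal random variables, because a uniform fourth root of unity $z$ satisfies $\mathbb Ez=\mathbb Ez^2=0$. By independence of the senders, the nonzero entries of $W$ are orthonormal too.

Write $\operatorname{tr}_{A_T}(WY)=\sum_{a,b}W_{ab}Y_{ba}$, where the $Y_{ba}$ are operators on $E$. Averaging over the phases gives
$$\mathbb E_g\|\operatorname{tr}_{A_T}(WY)\|_2^2\le\sum_{a,b}\|Y_{ba}\|_2^2=\|Y\|_2^2=\operatorname{tr}\big(\varphi^B_{x(m)}\varphi^B_{x(m')}\big).$$
The last equality is the identity $\|uv^\dagger\|_2^2=\operatorname{tr}(u^\dagger u\,v^\dagger v)$, applied to the coefficient matrices of the two vectors.

By (4), $x(m)$ and $x(m')$ share their components outside $S$ and have independent components in $S$. The expectation of the last trace is therefore
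$$\mathbb E\operatorname{tr}\Big[\big(\mathbb E[\varphi_X^B\mid X_{S^c}]\big)^2\Big]\le\lambda .$$
Summing over the blocks gives $\mathbb E\|\Gamma_{S,T}\|_2^2\le M_Sd_T\lambda/D$.

*The rank.* By (5), the range of $\Gamma_{S,T}$ lies in $\bigoplus_l|l\rangle\otimes\operatorname{supp}\varphi^E_{x(m)}$. This space has dimension at most $D\kappa$, so $\|\Gamma_{S,T}\|_1\le\sqrt{D\kappa}\,\|\Gamma_{S,T}\|_2$. Taking expectations and using Cauchy–Schwarz proves (ii). ∎

## 3. Achievability

We may take $k=1$, by replacing $\mathcal N$ with $\mathcal N^{\otimes k}$ and leaving fewer than $k$ channel uses idle. Since $\mathcal S(\mathcal N)$ is closed, it suffices to achieve each $(R,Q)\in\theta\mathcal R(\omega)$ with $0<\theta<1$.

A unitary on $A_i$ that depends on $x_i$ does not change (1). We may therefore assume that every $\psi_{i,x_i}^{A_i}$ is diagonal. Let $V:A_1'\cdots A_s'\to CE$ be a Stinespring isometry of $\mathcal N$, and put $\varphi_x=V\bigotimes_i\psi_{i,x_i}$.

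For $S\subseteq T$ define
$$\begin{aligned}h(S,T)&=H(A_{T^c}C|X_{S^c})-H(E|X)\\&=I(X_S;A_{T^c}C|X_{S^c})+I_c(A_T\rangle A_{T^c}CX).\end{aligned}$$
The two expressions agree because each $\varphi_x$ is pure. Add the classical inequality in (1) for $S$ to the quantum inequality for $T$. By data processing,
$$R_S+Q_T\le\theta\,h(S,T)\qquad\text{for all }S\subseteq T. \tag{6}$$

Set $M_i=2^{\lfloor nR_i\rfloor}$ and $d_i=2^{\lfloor nQ_i\rfloor}$. The system consisting of $C$ and all $X_jA_j$ with $j\neq i$ is obtained from $A_i'$ by a channel. Hence
$$h(\{i\},\{i\})\le I(X_i;A_i')+I_c(A_i\rangle A_i'X_i)=H(A_i'),$$
and (6) gives
$$\dim L_i\le|A_i'|^n. \tag{7}$$

### Step 1. The environment learns only the classical messages

Apply the construction of Section 2 to $n$ independent copies of the ensemble. Thus $x$ now denotes a string, and $\varphi_x$ is the corresponding tensor product. Entropies still refer to one copy.

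Fix $S\subseteq T$ with $R_S+Q_T>0$, and let $B=A_{T^c}C$. By (6), there is $\delta>0$ with $R_S+Q_T\le h(S,T)-3\delta$. Let $\Pi_x$ be the typical projector of $\varphi_x^{E^n}$. Let $\Pi'_y$ be the typical projector of the product state $\mathbb E[\varphi^{B^n}_{X^n}\mid X^n_{S^c}=y]$. Put
$$\varphi_x'=(\Pi'_{x_{S^c}}\otimes\Pi_x)\,\varphi_x .$$
The two projectors act on disjoint systems, so
$$\|\varphi_x-\varphi_x'\|^2\le\langle\varphi_x|(1-\Pi'_{x_{S^c}})+(1-\Pi_x)|\varphi_x\rangle,\qquad (\varphi'_x)^{B^n}\le\Pi'_{x_{S^c}}\varphi_x^{B^n}\Pi'_{x_{S^c}} .$$
The first bound shows that $\mathbb E\|\varphi_{X^n}-\varphi'_{X^n}\|^2\to0$. By the second bound and the rank bound on $\Pi_x$, Lemma 1(ii) applies to $\varphi'$ with
$$\kappa=2^{n(H(E|X)+\delta)},\qquad\lambda=2^{-n(H(B|X_{S^c})-\delta)} .$$
The two parts of Lemma 1 now give
$$\mathbb E\|\Gamma_{S,T}(\varphi)\|_1\le2^{-n\delta/2}+o(1).$$
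The family $\varphi'$ is used only to bound this one term. Projectors belonging to different terms need not be compatible.

Let $\Delta$ be the channel on $L$ that dephases all classical registers and replaces all quantum registers by maximally mixed states. It fixes every term with $R_S+Q_T=0$, since in that case $M_S=d_T=1$:

- If $S\ne\emptyset$, no pair satisfies (4), so the term is zero.
- If $S=\emptyset$, then (4) forces $l=l'$, and the block (5) depends only on $m$.

Consequently, for $\Gamma=\Gamma(\varphi)$,
$$\mathbb E\|\Gamma-\Delta\Gamma\|_1\le2\sum_{S\subseteq T:\ R_S+Q_T>0}\mathbb E\|\Gamma_{S,T}\|_1\longrightarrow0. \tag{8}$$
For each $n$, fix the random choices so that $\eta:=\|\Gamma-\Delta\Gamma\|_1\to0$.

### Step 2. The encoders and the decoder

The vectors $u_i(l_i)=\langle g_i(l_i)|\psi_{i,x_i(m_i)}\rangle\in A_i'^{\,n}$ have norm $1$, because the reference marginals are diagonal. By definition,
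$$\Psi:=\Psi(\varphi)=V^{\otimes n}\bigotimes_i\Psi_i,\qquad \Psi_i=\frac1{\sqrt{\dim L_i}}\sum_{l_i}|l_i\rangle\otimes u_i(l_i).$$
In particular, each diagonal block of $\Gamma$ has trace $1/D$. So there are states $\sigma_m$ on $E^n$ with
$$\Delta\Gamma=\frac1D\sum_{m,r}|m,r\rangle\langle m,r|\otimes\sigma_m .$$
Let $\Phi_i\in L_i\otimes L_i$ be the standard maximally entangled vector, and let $\Phi=\bigotimes_i\Phi_i$.

*Encoders.* Taking marginals of $\Gamma-\Delta\Gamma$ shows that $\Psi_i^{L_i}$ is within $\eta$ of the maximally mixed state in trace norm. By (7) and Uhlmann's theorem, there is an isometry $U_i:L_i\to A_i'^{\,n}$ with
$$\|(1\otimes U_i)\Phi_i-\Psi_i\|\le\sqrt\eta .$$

*Decoder.* Choose purifications $|\sigma_m\rangle\in E^nE'$ with $|E'|\ge|C|^n$. Define an isometry $J:L\to LE^nE'$ by
$$J|m,r\rangle=|m,r\rangle\otimes|\sigma_m\rangle .$$
Then $(1\otimes J)\Phi$ purifies $\Delta\Gamma$, while $\Psi$ purifies $\Gamma$. Uhlmann's theorem gives an isometry $U_0:C^n\to LE'$ with
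$$\|U_0\Psi-(1\otimes J)\Phi\|\le\sqrt\eta. \tag{9}$$

Sender $i$ encodes with $U_i$. The receiver applies $U_0$ and discards $E'$. The whole process has the isometric dilation $\Lambda=U_0V^{\otimes n}\bigotimes_{i=1}^sU_i$. The triangle inequality gives
$$\|(1\otimes(\Lambda-J))\Phi\|\le(s+1)\sqrt\eta .$$
Put $G=\frac14(\Lambda-J)^\dagger(\Lambda-J)$, and let $\tau$ denote the trace divided by the dimension. Then $0\le G\le1$ and $\tau(G)\le(s+1)^2\eta/4\to0$.

If $\xi$ is a message state with classical part $m$, then $J\xi=\xi\otimes|\sigma_m\rangle$. Therefore
$$\operatorname{err}(\xi)=\big\|(1-|\xi\rangle\langle\xi|)\Lambda\xi\big\|^2=\big\|(1-|\xi\rangle\langle\xi|)(\Lambda-J)\xi\big\|^2\le4\langle\xi|G|\xi\rangle. \tag{10}$$

Define the *average error* of a code as the mean of $\operatorname{err}(\xi)$ when $m$ is uniform and each quantum message is maximally entangled with its reference. By (10), our code has average error at most $4\tau(G)\to0$.

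### Step 3. From average error to worst-case error

A sender with $R_i=Q_i=0$ has a trivial register and keeps her encoder. In this step, $s$ counts only the other senders. If there are none, there is nothing to prove.

Each remaining $L_i$ consists of linearly many qubits, some of which may carry classical bits. Reserve any $\lceil2\log n\rceil$ of them as a key register, of dimension $K\ge n^2$. The remaining qubits form the new message register $L_i'$. The limiting rates are unchanged.

For each $i$ and each key value $j_i\in\mathbb Z_K$, fix a Pauli string $P_{i,j_i}$ on $L_i'$. The new code works as follows.

- Sender $i$ privately picks a uniform key $j_i$. She applies $P_{i,j_i}$ to her message, writes $j_i$ in the key register, and runs the old encoder.
- The receiver runs the old decoder, measures the keys, undoes the corresponding Pauli strings, and discards the keys.

For $j\in\mathbb Z_K^s$, put
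$$P_j=\bigotimes_iP_{i,j_i},\qquad G_j=\langle j|G|j\rangle,\qquad O_j=P_j^\dagger G_jP_j .$$
Pauli strings map basis states to basis states, up to phase. So if $\xi$ is a message state of the new code, then $|j\rangle\otimes P_j\xi$ is a message state of the old code. The receiver's added operations map this state back to $\xi$. Monotonicity of fidelity and (10) give
$$\operatorname{err}_{\rm new}(\xi)\le4K^{-s}\sum_j\langle\xi|O_j|\xi\rangle\le4\Big\|K^{-s}\sum_jO_j\Big\|_\infty. \tag{11}$$

To make this norm small, choose all the $P_{i,j_i}$ independently and uniformly. Averaging over Pauli conjugations sends an operator to its normalized trace times the identity. Since $e^t\le1+2t$ on $[0,1]$,
$$\mathbb E\,e^{O_j}=\tau(e^{G_j})\,1\le e^{2\tau(G_j)}\,1 .$$

Partition $\mathbb Z_K^s$ into the $K^{s-1}$ cosets of the subgroup generated by $(1,\dots,1)$. Two distinct tuples in one coset $\ell$ differ in every coordinate, so the operators $O_j$ with $j\in\ell$ are independent. Apply Jensen's inequality, and then apply Golden–Thompson to one summand at a time:
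$$\exp\Big(\mathbb E\Big\|\sum_{j\in\ell}O_j\Big\|_\infty\Big)\le\mathbb E\operatorname{tr}\exp\Big(\sum_{j\in\ell}O_j\Big)\le D\exp\Big(2\sum_{j\in\ell}\tau(G_j)\Big).$$
Take logarithms, sum over the cosets, and divide by $K^s$. Since $\ln D=O(n)$ and $K\ge n^2$,
$$\mathbb E\Big\|K^{-s}\sum_jO_j\Big\|_\infty\le\frac{\ln D}{K}+2\tau(G)\longrightarrow0 .$$

Fix Pauli strings for which the norm is at most its expectation. By (11), the error tends to $0$ uniformly over all message states, even those entangled across senders. Hence $(R,Q)$ is achievable. ∎

## 4. The converse and the alphabet bounds

> **Lemma 2.** Suppose a sequence of codes has rates tending to $(R,Q)$ and average error $\varepsilon\to0$. Suppose also that $d_i=1$ whenever $Q_i=0$.
>
> Then the code of length $n$ defines a state $\omega_n$ as in Section 1.1, with $k=n$ and $|A_i|=d_i$, such that for each $0<\theta<1$ and all large $n$,
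> $$\theta(R,Q)\in\tfrac1n\mathcal R(\omega_n).$$
> If the encoders are isometries, one can take $|X_i|=M_i$.

*Proof.* Give each sender a uniform classical message $m_i$ and half of a maximally entangled state with reference $A_i$. For each $m_i$, her encoder produces a state on $A_iA_i'^{\,n}$. Decompose that state into finitely many pure states, and let $X_i$ record both $m_i$ and the index of the pure state. For an isometric encoder the state is already pure, and we take $X_i=m_i$. These independent ensembles define $\omega_n$.

Let $\hat m_i$ and $\hat A_i$ be the decoder's classical and quantum outputs. Independence of the $X_i$, data processing and Fano's inequality give
$$I(X_S;C^n|X_{S^c})\ge I(X_S;C^n)\ge I(m_S;\hat m_S)\ge(1-\varepsilon)\log M_S-1 .$$

The state of $A_S\hat A_S$ has fidelity at least $1-\varepsilon$ with a maximally entangled state. The quantum Fano inequality gives $H(A_S\hat A_S)\le1+2\varepsilon\log d_S$. By data processing and Araki–Lieb,
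$$I_c(A_S\rangle A_{S^c}C^nX)\ge I_c(A_S\rangle\hat A_S)\ge H(A_S)-2H(A_S\hat A_S)\ge(1-4\varepsilon)\log d_S-2 .$$

For large $n$, these bounds show that $n\theta(R,Q)$ satisfies every inequality in (1) whose left side is positive. The other inequalities hold as well: mutual information is nonnegative, and if $Q_S=0$ then $A_S$ is trivial and its coherent information is $0$. ∎

**Proof of (a).** Section 3 proves one inclusion. For the other, let $(R,Q)$ be achievable. Whenever $Q_i=0$, fix sender $i$'s quantum input and discard the corresponding output, so that $d_i=1$. This does not increase the error. The average error is at most the worst-case error, so Lemma 2 applies. Let $\theta\to1$ and take closures. ∎

**Proof of (b).** Let $v=(R,Q)\in\mathcal S(\mathcal N)$ and put $\beta=\theta^{1/3}$. Each $\mathcal R(\omega)$ is closed under decreasing coordinates within the nonnegative orthant. So (a) gives $\beta v\in\frac1k\mathcal R(\omega)$ for some $k$ and $\omega$.

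Apply Steps 1 and 2 to $\mathcal N^{\otimes k}$. They give codes for $\mathcal N$ of length $nk$, with isometric encoders, rates tending to $\beta^2v$, and vanishing average error. These codes satisfy:

- $M_i\le|A_i'|^{nk}$, by (7);
- $M_i\le|C|^{nk}$, because the classical bounds in (1) are at most $k\log|C|$;
- $M_i=1$ if $R_i=0$, and $d_i=1$ if $Q_i=0$.

By Lemma 2, for large $n$ we have $\theta v=\beta^3v\in\frac1{nk}\mathcal R(\omega')$, where $\omega'$ has $|X_i|=M_i$ and $|A_i|=d_i$. This is (b), with block length $nk$. ∎

## 5. Two by-products

**The classical–quantum pentagon.** Section 3 used the rate assumption only through (6). Take $s=2$ with $A_1$ and $X_2$ trivial. Letting $\theta\to1$ shows that $\mathcal S(\mathcal N)$ contains all nonnegative rates with $Q_1=R_2=0$ and
$$R_1\le I(X_1;A_2C),\qquad Q_2\le I_c(A_2\rangle CX_1),\qquad R_1+Q_2\le I(X_1;C)+I_c(A_2\rangle CX_1).$$
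In [1] this pentagon requires a separate coding argument with a different decoding order.

**Simultaneous decoding without tilting.** Take all $A_i$ trivial and $Q=0$. Up to phases, the vectors $u_i(l_i)$ then form ordinary independent random codebooks. By (9), applying $U_0$ and measuring $L$ decodes these codebooks with average error at most $\|\Gamma-\Delta\Gamma\|_1$. By (8), the expectation of this error tends to $0$. This recovers the asymptotic simultaneous decoding theorem of [9, 10] for any number of senders.
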